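\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\dr}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cU}{\check{U}}
\newcommand{\cg}{\check{g}}
\newcommand{\cp}{\check{\pi}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\tl}{\mathfrak{t}}
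\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title{A complete parametrization of small vacuum initial data with arbitrary decay to Kerr}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a chart of the set of solutions to the vacuum constraint equations around the Minkowski data in which decay to Kerr becomes a linear condition. The chart is modelled on a full ball of solutions to the linearized constraints, and a solution converges to a Kerr initial data set at a given rate if and only if the corresponding linear solution decays at that rate. The same chart handles every rate $r^{-\beta}$ with $\beta>1$, Schwartz decay, exponential decay and compact support, and smallness is required in one weak norm only. This removes the cone conditions from the existence theorems of Fang--Szeftel--Touati and of N\"utzi, and adds the converse statement. We do not perturb around one black hole. Each dyadic shell carries its own, read off from the local charges, and a spinorial argument shows afterwards that the total energy-momentum is timelike or zero. For transverse traceless seeds we also compute the mass, with a relative error that is uniform in the boost.
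\end{abstract}

\tableofcontents

\section{Introduction}

This article describes all small solutions of the vacuum constraint equations on $\R^3$ that converge rapidly to Kerr at infinity.

\subsection{The constraint equations}

Initial data for the Einstein vacuum equations consist of a Riemannian metric $g$ and a symmetric 2-tensor $k$ on a 3-manifold, here $\R^3$. By \cite{CB}, they are the first and second fundamental forms of a hypersurface in a vacuum spacetime exactly when $g$ and $\pi=k-(\tr_gk)g$ satisfy
\begin{equation}\label{C}
R(g)+\tfrac12(\tr_g\pi)^2-|\pi|_g^2=0,\qquad \dv_g\pi=0 .
\end{equation}
Minkowski spacetime corresponds to $(e,0)$, where $e$ is the Euclidean metric. We call \emph{seed} any solution $(\cg,\cp)$ of the linearization of \eqref{C} at $(e,0)$, namely
\[
\dv\dv\cg-\Delta\tr\cg=0,\qquad \dv\cp=0 .
\]
Pairs of traceless and divergence free tensors, or TT tensors, are examples of seeds.

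\subsection{Decay in the stability of Minkowski spacetime}

Stability theorems for Minkowski spacetime make two kinds of assumptions at infinity.
\begin{itemize}
\item In \cite{Bieri,Shen}, the tensor $g-e$ may decay more slowly than $r^{-1}$, and no leading term is singled out.
\item In \cite{CK,LR,KN,N2}, the data agree with those of a black hole up to a remainder of order $r^{-\beta}$ with $\beta>1$. Large values of $\beta$ lead to peeling \cite{KN} and to a regular conformal compactification \cite{N2}.
\end{itemize}
In the first class, it is classical that the small solutions of \eqref{C} form a graph over a ball of seeds, see for instance \cite{CBD,Bartnik2}. The second class is harder. The ten charges of a solution are at least quadratic in its seed, they have to be carried by a Kerr tail, and the Kerr family degenerates when the mass is small compared with the other nine charges. Our purpose is to prove that the graph description holds nonetheless.

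\subsection{Earlier constructions}

The gluing method of \cite{Corvino,CD,CS} produces data that are exactly Kerr outside a compact set. It was recast in \cite{MOT} by means of Bogovskii-type operators. Two results start from a decaying seed on $\R^3$ and produce data converging to Kerr at the rate of the seed, and they are the closest to ours.

Fang, Szeftel and Touati \cite{FST} use a conformal method. They take a non-integer $\beta>1$ and a TT seed of size $\e$ in $H^4_{-\beta}\times H^3_{-\beta-1}$, and introduce
\begin{equation}\label{etaJ}
\eta^2=\tfrac14\|\nabla\cg\|_{L^2}^2+\|\cp\|_{L^2}^2,\qquad J=\eta^{-2}\Big|\int_{\R^3}\cp^{ij}\nabla\cg_{ij}\Big| .
\end{equation}
To leading order, $J$ is the speed of the black hole. They show that $J<1$ and that $J$ comes arbitrarily close to $1$. Under the cone condition $J\le1-\alpha$, and for $\e\le\e_0(\beta,\alpha)$, they obtain a solution which is the sum of a truncated Kerr data set, the seed, and a correction of size $\eta\e$ in $H^2_{-\beta}\times H^1_{-\beta-1}$. They also prove that the solution determines the seed.

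N\"utzi \cite{N3} works with a formulation in terms of frame, connection and curvature, and uses the right inverse of the linearized operator built in \cite{N1}. The seed need not be TT and any $\beta>1$ is allowed. The correction gains one power of decay, and it is Schwartz or compactly supported when the seed is. The hypotheses of \cite[Theorem 1]{N3} concern the charges $z_*=(m_*,q_*)\in\R\times\R^9$ generated by the seed. They must satisfy the cone condition $|q_*|<2^{-7}m_*$, and the norm of the seed, with $N\ge8$ derivatives, must be at most $b|z_*|^{1/2}$. The smallness threshold depends on $N$, $\beta$ and $b$.

Thus neither theorem covers a neighborhood of $0$ in its space of seeds, and neither shows that every small solution decaying to Kerr is attained. In other directions, exterior solutions with prescribed free data and charges are constructed in \cite{ChK1}, prescribed asymptotics are studied in \cite{Hintz,BGIMW}, and slowly decaying data are obtained in \cite{SW,ChK2}.

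\subsection{First version of the main result}

The precise form of the following statement is Theorem \ref{main}, together with Corollary \ref{coro}.

\begin{theorem}[Main result, version 1]\label{rough}
Let $0<\sigma<1$. For the norm of $H^2_{-\sigma}\times H^1_{-\sigma-1}$, there is a bi-Lipschitz homeomorphism $(\cg,\cp)\mapsto(g,\pi)$ from a ball centered at $0$ in the space of seeds onto a neighborhood of $(e,0)$ in the set of solutions to \eqref{C}, such that for every integer $s\ge2$ and every real $\beta>1$ the following are equivalent:
\begin{itemize}
\item[(a)] the seed belongs to $H^s_{-\beta}\times H^{s-1}_{-\beta-1}$;
\item[(b)] $(g,\pi)$ differs by an element of this space from a truncated Kerr data set or from $(e,0)$.
\end{itemize}
In that case, for some Kerr parameter $p$ of mass $m\ge0$, we have near infinity
\[
(g,\pi)=(g_p,\pi_p)+(\cg,\cp)+W,\qquad W\in H^s_{-\beta-1}\times H^{s-1}_{-\beta-2}.
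\]
The equivalence also holds for Schwartz decay, exponential decay and compact support.
\end{theorem}

We add a few remarks.
\begin{itemize}
\item Nothing is assumed on the charges. The boost may be arbitrarily large, and the seed may be pure gauge or nearly so, in which case its quadratic charges do not predict the Kerr parameter.
\item The map is onto. All small solutions that decay to Kerr are attained, including those obtained by gluing, and no change of coordinates or of slice is needed.
\item The ball does not depend on $s$ or $\beta$. The norm that measures the decay of the seed must be finite, but it need not be small.
\item The norm of $W$, and the radius beyond which the Kerr tail appears, depend on the seed. We do not claim that they are uniform on the ball.
\end{itemize}

For TT seeds we also prove quantitative bounds, stated precisely in Theorem \ref{mainTT}.

\begin{theorem}[TT seeds, version 1]\label{roughTT}
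Let $(\cg,\cp)\ne0$ be a TT seed in $H^4_{-\beta}\times H^3_{-\beta-1}$, with $\beta>1$. If its norm $\e$ in $H^4_{-1/2}\times H^3_{-3/2}$ is below an absolute constant, then the mass and velocity of the black hole satisfy
\[
16\pi m=(1+O(\e))\sqrt{1-J^2}\,\eta^2,\qquad 1-|v|=(1+O(\e))(1-J),
\]
uniformly in $J$. The bounds of \cite{FST} on the center of mass, the angular momentum and the correction hold on each cone $J\le1-\alpha$, with constants depending on $\alpha$ and $\beta$.
\end{theorem}

In particular the smallness threshold no longer depends on $\alpha$ or $\beta$. Our solutions are not written in the conformal form used in \cite{FST}.

\subsection{Sketch of proof}

Put $U=(g-e,\pi)$ and write \eqref{C} as $LU+N(U)=0$, with $L$ linear. Following \cite{MOT,N3}, we use a right inverse $S$ of $L$ rather than the inverse of a Laplacian. The operator $\Pi=\Id-SL$ projects onto seeds, and $U\mapsto\Pi U$ is a chart of the set of solutions. This chart does not detect decay to Kerr, because the projection of a Kerr tail has no reason to decay rapidly. We replace it by
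\[
U\longmapsto\Pi\big(U-\TT(U)\big),
\]
where $\TT(U)$ imitates the Kerr tail of $U$ when there is one, but is defined for every small $U$.

\paragraph{One black hole for each shell.} On each dyadic shell we measure the ten charges of $U$ and select the Kerr data with the same local charges. Patching these data together gives $\TT(U)$. The selection is singular as the energy-momentum approaches the light cone, so we turn it off there. On the shell of radius $R$, the region where it is turned off is chosen so that the Lipschitz constant is $O(\log R)$, and the selection eventually reaches every timelike direction. Since the local charges are quadratic in $U$, they gain a power of $R$, which absorbs the logarithm. The contraction argument therefore needs no information on the charges.

\paragraph{The energy-momentum.} Such information is obtained once the solution exists. Witten's argument \cite{Witten} gives $E\ge|P|$. If $E=|P|>0$, then $\TT(U)$ vanishes near infinity, so that $U$ has an explicit $r^{-1}$ term, and this term is incompatible with a parallel spinor. If $E=0$, all ten charges vanish. The exclusion of null energy-momentum goes back to \cite{AH,BC}, and we give a proof that works at our regularity.

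\paragraph{Convergence of the parameters.} If $E>|P|$, every distant shell carries an exact Kerr data set. We build $S$ so that a source located inside a sphere is seen from the outside only through its ten charges. The distance from $U$ to Kerr on one shell is then controlled by the seed and by shells lying farther out. This one-sided recursion treats all decay rates at once.

\subsection{Outline of the article}

\begin{itemize}
\item Section \ref{sec:prelim} sets up the norms, the charges, the operator $S$ and the Kerr family.
\item Section \ref{sec:main} defines the chart and states the results.
\item Section \ref{sec:proof} proves them.
\end{itemize}
The proofs deferred from Sections \ref{sec:prelim} and \ref{sec:main} are given in Appendices \ref{app:A} and \ref{app:B}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We work in Cartesian coordinates, with $r=|x|$, $\jx=(1+r^2)^{1/2}$ and $B_t=\{r<t\}$. Repeated indices are summed. The letters $R,\rho,\lambda$ denote elements of $\D=\{1,2,4,\dots\}$. We set $A_1=B_2$ and $A_R=\{R<r<2R\}$ for $R\ge2$. We fix a radial function $\theta\in C_c^\infty(B_2)$ equal to $1$ near $\overline{B}_1$, and put
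\[
\theta_t=\theta(\cdot/t),\qquad \varphi_R=\theta_{R/2}-\theta_{R/4}.
\]
For $R\ge2$, only $\varphi_{2R}$ and $\varphi_{4R}$ are nonzero on $A_R$, and their sum is $1$ there.

A \emph{pair} $U=(h,\pi)$ consists of two symmetric 2-tensors. A \emph{source} $f=(f_0,\vec f\,)$ consists of a function and a 1-form. They are rescaled componentwise by
\[
U^{(t)}(x)=\big(h(tx),t\pi(tx)\big),\qquad f^{(t)}(x)=t^2f(tx).
\]

\begin{definition}
For an integer $s$, with $s\ge1$ for pairs and $s\ge2$ for sources, let
\[
|U|_{R,s}=\|U^{(R)}\|_{(H^s\times H^{s-1})(R^{-1}A_R)},\qquad |f|_{R,s}=\|f^{(R)}\|_{H^{s-2}(R^{-1}A_R)} .
\]
The space $X^s_\beta$ consists of the pairs in $H^s_{\rm loc}\times H^{s-1}_{\rm loc}$ for which
$\|U\|_{X^s_\beta}^2=\sum_RR^{2\beta}|U|_{R,s}^2$ is finite. The space $Y^s_\beta$ of sources is defined likewise.
\end{definition}

In the notation of \cite{Bartnik1}, used in the introduction, $X^s_\beta=H^s_{-\beta}\times H^{s-1}_{-\beta-1}$ and $Y^s_\beta=H^{s-2}_{-\beta-2}$. Smooth compactly supported fields are dense in these spaces. We write $|U|_R$ when $s$ is understood, and implicit constants may depend on $s$ and on the weights. The tail of a pair is measured by
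\[
\tl_R(U)=R^{-1}\sum_{\rho\ge R}\rho\,|U|_\rho .
\]
By Young's convolution inequality,
\begin{equation}\label{young}
\sum_{R\ge\lambda}R^{2\beta}\,\tl_R(U)^2\lesssim\sum_{R\ge\lambda}R^{2\beta}|U|_R^2\qquad\text{if }\beta>1 .
\end{equation}
For a nonnegative sequence $(c_R)$ we write $c_R^*=c_R+c_{2R}+\dots+c_{2^nR}$, where $n$ is an absolute integer that may increase from one line to the next. It is important that $c_R^*$ never involves indices smaller than $R$.

\subsection{The constraint operator and its charges}

Let $\Phi(U)$ be the source formed by the left-hand sides of \eqref{C} for $g=e+h$. We write
\[
\Phi(U)=LU+N(U),\qquad LU=(\dv\dv h-\Delta\tr h,\ \dv\pi).
\]
These operators commute with rescaling. With $\Upsilon=(\nabla h,\pi)$, each component of $N(U)$ is a finite sum of terms of the form
\begin{equation}\label{structure}
c(h)\,h\,\nabla\Upsilon\qquad\text{or}\qquad c(h)\,\Upsilon\,\Upsilon,
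\end{equation}
where $c(h)$ is polynomial in $h$ and $(e+h)^{-1}$.

\begin{lemma}\label{lemN}
Let $s\ge2$. If $|h|,|h'|\le\frac12$ on $A_R$ and $|U|_R,|U'|_R\le M$, then
\[
|N(U)-N(U')|_R\lesssim_M\big(|U|_R+|U'|_R\big)|U-U'|_R .
\]
\end{lemma}

\begin{proof}
Rescale to a fixed domain. There $H^s$ is an algebra, and both $H^s\cdot H^{s-2}$ and $H^{s-1}\cdot H^{s-1}$ embed in $H^{s-2}$.
\end{proof}

A \emph{charge} is a vector $Q=(\bp,\bj)\in\R^4\times\R^6$, with $\bp=(E,P)\in\R\times\R^3$. We set
\[
Q^{(R)}=(R^{-1}\bp,R^{-2}\bj),\qquad |Q|_R=R^{-1}|\bp|+R^{-2}|\bj| .
\]
The charge $q(f)$ of a source is given by
\[
\bp=\Big(\frac1{16\pi}\int f_0,\ \frac1{8\pi}\int\vec f\,\Big),\qquad \bj=\Big(\frac1{16\pi}\int xf_0,\ \frac1{8\pi}\int x\times\vec f\,\Big).
\]
We have $q(f^{(R)})=q(f)^{(R)}$, and $q(LV)=0$ for compactly supported $V$. Since $\|f\|_{L^1(A_\rho)}\lesssim\rho|f|_\rho$,
\begin{equation}\label{qest}
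|q(\theta_Rf)|_R\lesssim\sum_{\rho\le R}\frac\rho R\,|f|_\rho .
\end{equation}

\begin{definition}
The local charge of a pair $U$ at radius $R$ is
\[
\QQ_R(U)=q(\theta_RLU)=-q\big([L,\theta_R]U\big).
\]
\end{definition}

The second expression only involves $U$ on $\{R<r<2R\}$, and it serves as the definition when $U$ is not defined on the whole ball. It is an average of the ADM surface integrals, and $|\QQ_R(U)|_R\lesssim|U|_R$.

Every charge is carried by an explicit linear solution. For $\bj=(\mathbf c,\mathbf s)$ and $n=x/r$, let $\Lambda_Q$ be the pair
\begin{equation}\label{Lambda}
\begin{aligned}
h&=\Big(\frac{2E}r+\frac{2\,\mathbf c\cdot n}{r^2}\Big)e,\\
\pi_{ij}&=\frac3{2r^2}\big(P_in_j+P_jn_i-(\delta_{ij}-n_in_j)P\cdot n\big)+\frac3{r^3}\big((\mathbf s\times n)_in_j+(\mathbf s\times n)_jn_i\big).
\end{aligned}
\end{equation}
The second tensor is that of Bowen and York \cite{BY}. One has $L\Lambda_Q=0$ away from the origin and $\QQ_R(\Lambda_Q)=Q$.

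\subsection{A right inverse of the linearized operator}

A similarity $\Theta(x)=tOx+z$, with $t>0$ and $O\in SO(3)$, acts on pairs and sources by
\[
\Theta U=(t^{-2}\Theta^*h,\ t^{-1}\Theta^*\pi),\qquad \Theta f=(t^2\Theta^*f_0,\ t\,\Theta^*\vec f\,).
\]
This action is strongly continuous on the weighted spaces and commutes with $N$. Up to constant matrices, its generators are $\dr_i$, $x^i\dr_j-x^j\dr_i$ and $x\cdot\nabla$. Hence $U\in X^s_\tau$ if and only if the map $\Theta\mapsto\Theta U\in X^2_\tau$ is of class $C^{s-2}$.

The next proposition is proved in Appendix \ref{app:S}.

\begin{proposition}\label{propS}
There is a linear operator $S$, mapping $H^{s-2}_{\rm loc}$ to $H^s_{\rm loc}\times H^{s-1}_{\rm loc}$ for every $s\ge2$, such that $LS=\Id$ and the following holds.
\begin{itemize}
\item[(i)] We have $|Sf|_1\lesssim|f|_1^*$, and for $R\ge2$
\begin{equation}\label{Sest}
\big|Sf-\Lambda_{q(\theta_Rf)}\big|_R\lesssim|f|_R^* .
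\end{equation}
\item[(ii)] For $\tau<1$, the operator $S:Y^2_\tau\to X^2_\tau$ is bounded, and $\Theta\mapsto\Theta S\Theta^{-1}$ is smooth in operator norm.
\end{itemize}
\end{proposition}

The operator $\Pi=\Id-SL$ is a projection onto $\ker L$. Applying (i) to $f=LU$ gives
\begin{equation}\label{Piest}
|\Pi U|_R\lesssim|U|_R^* .
\end{equation}
In particular $\Pi$ is bounded on every $X^s_\beta$ with $s\ge2$, and it preserves compact support.

\subsection{Kerr initial data sets}

For $a\in\R^3$, the Kerr metric in Kerr--Schild form is
\[
-dt^2+e+\frac{2m\tilde r^3}{\tilde r^4+(a\cdot x)^2}\Big(dt+\frac{\tilde rx-a\times x+\tilde r^{-1}(a\cdot x)a}{\tilde r^2+|a|^2}\cdot dx\Big)^2,
\]
where $\tilde r>0$ solves $\tilde r^4-(r^2-|a|^2)\tilde r^2=(a\cdot x)^2$. It is smooth in $(x,m,a)$ for $r>|a|$. We translate it by $y\in\R^3$, and then apply the boost that gives the black hole the velocity $v$, with $|v|<1$ and $\gamma=(1-|v|^2)^{-1/2}$. For $p=(m,y,a,v)$, let $(g_p,\pi_p)$ be the data induced on $\{t=0,\ r>|y|+|a|\}$. Here $k$ is minus one half of the Lie derivative of the metric along the future unit normal.

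The part of these data that is linear in $m$ comes from a solution of the linearized Einstein equations. Its local charge is therefore independent of the radius and Poincar\'e covariant, see \cite[Appendices E and F]{CD}. For $v=0$ this charge is $(m,0,my,ma)$, so that in general it is
\begin{equation}\label{Qp}
Q=\big(\gamma m,\ \gamma mv,\ m\,I_v(y,a)\big),
\end{equation}
where $I_v\in GL(6,\R)$ is the action of the boost on bivectors, which is smooth in $v$. Formula \eqref{Qp} is a bijection from the parameters with $m>0$ onto
\[
\CC=\{Q\in\R^{10}:E>|P|\}.
\]

\begin{definition}
For $Q\in\CC$ we set $K_Q=(g_p-e,\pi_p)$, with $p$ given by \eqref{Qp}, and we set $K_0=0$. We write $\widetilde K_Q=(1-\theta_\lambda)K_Q$ for any $\lambda>|y|+|a|$ when the choice of $\lambda$ is irrelevant. Finally,
\[
\Sigma(\alpha,c)=\big\{Q:\ 0<E\le c,\ \ |P|\le(1-\alpha)E,\ \ |\bj|\le cE\big\}.
\]
\end{definition}

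Note that $K_Q^{(R)}=K_{Q^{(R)}}$, and that $\Sigma(\alpha,c)$ is convex and stable under $Q\mapsto Q^{(R)}$. If $Q\in\CC$ and $|P|\le(1-\alpha)E$, then $Q^{(R)}\in\Sigma(\alpha,c)$ for large $R$. The following two propositions are proved in Appendix \ref{app:Kerr}.

\begin{proposition}\label{propK}
For each $0<\alpha\le\frac14$ there are sets $\Sigma_\alpha=\Sigma(\alpha,c_\alpha)$ and $\Sigma'_\alpha=\Sigma(2\alpha,c'_\alpha)$, with $c_\alpha,c_\alpha'\in(0,1]$, having the following properties.
\begin{itemize}
\item[(i)] If $Q^{(R)},Q'^{(R)}\in\Sigma_\alpha\cup\{0\}$, then on $\{r\ge R/4\}$ the pair $K_Q$ is a smooth solution of the constraints with $|h|\le\frac12$, and for every integer $k\ge2$
\begin{gather}
\big\|(K_Q-K_{Q'})^{(R)}\big\|_{C^k(\{1/4\le r\le k\})}\lesssim_{\alpha,k}|Q-Q'|_R\le2\,|\QQ_R(K_Q-K_{Q'})|_R,\label{Klip}\\
|\QQ_R(K_Q)-Q|_R\lesssim_\alpha E^2R^{-2}.\label{Kflux}
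\end{gather}
\item[(ii)] If $\widetilde Q^{(R)}\in\Sigma'_\alpha$, then $\widetilde Q=\QQ_R(K_Q)$ for some $Q$ with $Q^{(R)}\in\Sigma_\alpha$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{propT}
There are maps $T_R$, $R\in\D$, from $\R^{10}$ to the smooth pairs supported in $\operatorname{supp}\varphi_R$, with the following properties.
\begin{itemize}
\item[(i)] For all $Q,Q'$ and $k$, we have $\|(T_R(Q)-T_R(Q'))^{(R)}\|_{C^k}\lesssim_k\log(2R)\,|Q-Q'|_R$.
\item[(ii)] For each $\alpha$ there is $R_\alpha\ge2$ such that $T_R(\QQ_R(K_Q))=\varphi_RK_Q$ whenever $R\ge R_\alpha$ and $Q^{(R)}\in\Sigma_\alpha$.
\item[(iii)] We have $T_R(Q)=0$ unless $E>0$ and $E-|P|\ge E/\log_2(2R)$.
\end{itemize}
\end{proposition}

\section{Main results}\label{sec:main}

\subsection{An ansatz with running Kerr parameters}

For a pair $U$ with $|h|\le\frac12$ we define
\[
\TT(U)=\sum_{R\in\D}T_R\big(-q(\theta_RN(U))\big),\qquad \RR(U)=SN(U)-\Pi\TT(U).
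\]
The sum is locally finite. The equation that we solve is
\begin{equation}\label{eq}
U+\RR(U)=\cU .
\end{equation}
It contains no decay or regularity parameter. Applying $L$ to it gives $\Phi(U)=L\cU$. Hence $U$ solves the constraints if and only if $\cU$ is a seed. In that case $N(U)=-LU$, and therefore
\begin{equation}\label{inverse}
\TT(U)=\sum_{R\in\D}T_R(\QQ_R(U)),\qquad \cU=\Pi\big(U-\TT(U)\big).
\end{equation}

\subsection{TT seeds close to the light cone}

For a unit vector $\omega$, let $\nabla^\perp$ be the gradient in the directions orthogonal to $\omega$, and define a seminorm by
\[
\mu_\omega(U)^2=\tfrac14\|\nabla^\perp h\|_{L^2}^2+\big\|\pi+\tfrac12\dr_\omega h\big\|_{L^2}^2=\tfrac14\|\nabla h\|_{L^2}^2+\|\pi\|_{L^2}^2+\int\pi^{ij}\dr_\omega h_{ij}.
\]
For $\cU=(\cg,\cp)$, the extreme values of $\mu_\omega(\cU)^2$ over $\omega$ are $(1\pm J)\eta^2$, with $\eta$ and $J$ as in \eqref{etaJ}. When $J$ is close to $1$, an error of size $\e\eta^2$ in the energy-momentum may exceed the smaller value. The following uncertainty inequality, proved in Appendix \ref{app:B}, will show that the error is in fact $O(\e\mu_\omega^2)$.

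\begin{lemma}\label{lemU}
For $k=1,2$, every unit vector $\omega$ and every $U\in X^{2k}_{1/2}$,
\[
\|U\|_{X^k_{1/2}}^2\lesssim\mu_\omega(U)\,\|U\|_{X^{2k}_{1/2}} .
\]
\end{lemma}

\subsection{Statement of the main results}

\begin{theorem}[Main result, version 2]\label{main}
Let $0<\sigma<1$. There is $\e_0=\e_0(\sigma)>0$ such that, for every seed with $\|\cU\|_{X^2_\sigma}<\e_0$, equation \eqref{eq} has exactly one solution $U=\Psi(\cU)$ with $\|U\|_{X^2_\sigma}\le2\e_0$. Moreover, the following holds for all integers $s\ge2$ and all real $\beta>1$.
\begin{itemize}
\item[(i)] The map $\Psi$ is a bi-Lipschitz homeomorphism onto a relatively open subset of the set of solutions to the constraints in $X^2_\sigma$. Its image contains every solution of norm less than $\e_0/2$, and $\|U-\cU\|_{X^2_\sigma}\lesssim\|\cU\|_{X^2_\sigma}^2$.
\item[(ii)] For $\sigma\le\tau<1$, we have $\cU\in X^s_\tau$ if and only if $U\in X^s_\tau$.
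\item[(iii)] If $\cU\in X^s_\beta$, there is a unique $Q\in\CC\cup\{0\}$, independent of $s$ and $\beta$, such that
\begin{equation}\label{forward}
|U-K_Q-\cU|_R=O\big(R^{-1}\tl_R(\cU)\big)\qquad\text{as }R\to\infty .
\end{equation}
In particular $U-\widetilde K_Q-\cU\in X^s_{\beta+1}$. The component $\bp$ of $Q$ is the ADM energy-momentum of $U$.
\item[(iv)] Conversely, if $U-\widetilde K_Q\in X^s_\beta$ for some $Q\in\CC\cup\{0\}$, then $\cU\in X^s_\beta$ and
\begin{equation}\label{backward}
|\cU|_R=O\big(\tl_R(U-K_Q)\big)\qquad\text{as }R\to\infty .
\end{equation}
\end{itemize}
The constants in \eqref{forward} and \eqref{backward} may depend on $s$ and on the seed.
\end{theorem}

\begin{corollary}\label{coro}
Let $w:\D\to[0,\infty)$ be such that $R^\beta w(R)$ is eventually nonincreasing for some $\beta>1$. Let $\mathcal X$ be the space of pairs $V\in H^s_{\rm loc}\times H^{s-1}_{\rm loc}$ with $|V|_R=O(w(R))$ as $R\to\infty$, or the Schwartz space, or $C_c^\infty$. Then, for $\cU$ in the domain of $\Psi$,
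\[
\cU\in\mathcal X\quad\Longleftrightarrow\quad\Psi(\cU)-\widetilde K_Q\in\mathcal X\ \text{ for some }Q\in\CC\cup\{0\}.
\]
\end{corollary}

\begin{proof}
If $|V|_R=O(w(R))$, then $V\in X^s_{\beta'}$ for $1<\beta'<\beta$ and $\tl_R(V)=O(w(R))$. The first case thus follows from \eqref{forward} and \eqref{backward}. For the other two, take $w=R^{-\beta}$ or $w=0$, and let $s$ and $\beta$ be arbitrary.
\end{proof}

Compactly supported smooth seeds are dense among seeds, by \eqref{Piest}. Hence the smooth solutions that are exactly Kerr, or trivial, near infinity are dense in the image of $\Psi$. Near $(e,0)$, this gives a version of the density theorem of \cite{CS} for every $\sigma\in(0,1)$.

\begin{theorem}[TT seeds, version 2]\label{mainTT}
Take $\sigma=\frac12$. There is an absolute constant $\e_1>0$ with the following property. Let $\beta>1$ and let $\cU\ne0$ be a TT seed with
\[
\e:=\|\cU\|_{X^4_{1/2}}\le\e_1,\qquad D:=\|\cU\|_{X^4_\beta}<\infty .
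\]
Then the charge $Q$ of Theorem \ref{main}(iii) belongs to $\CC$. Let $(m,y,a,v)$ be its parameter.
\begin{itemize}
\item[(i)] With absolute implicit constants,
\[
16\pi m=(1+O(\e))\sqrt{1-J^2}\,\eta^2,\qquad 1-|v|=(1+O(\e))(1-J)\gtrsim(\eta/\e)^{2/3}.
\]
\item[(ii)] If $J\le1-\alpha$ with $0<\alpha\le1$, there is $\lambda\in\D$ such that
\[
|y|+|a|<\lambda\lesssim_{\alpha,\beta}\Big(\frac D\eta\Big)^{\frac2{2\beta-1}},\qquad
\big\|\Psi(\cU)-\cU-(1-\theta_\lambda)K_Q\big\|_{X^2_\beta}\lesssim_{\alpha,\beta}\eta D .
\]
\end{itemize}
\end{theorem}

Since $J<1$, part (ii) applies to every seed in the theorem, with $\alpha=1-J$.

\section{Solving the constraint equations}\label{sec:proof}

\subsection{The fixed point}

\begin{lemma}\label{lemR}
Let $s\ge2$, $\sigma'>0$ and $0<\tau<\min(1,2\sigma')$. For $U,U'$ in a bounded subset of $X^s_{\sigma'}$ with $|h|,|h'|\le\frac12$, we have
\[
\|\RR(U)-\RR(U')\|_{X^s_\tau}\lesssim\big(\|U\|_{X^s_{\sigma'}}+\|U'\|_{X^s_{\sigma'}}\big)\|U-U'\|_{X^s_{\sigma'}} .
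\]
Moreover $\Pi\TT(U)\in X^{s'}_\tau$ for every $s'$.
\end{lemma}

\begin{proof}
Call $\kappa$ the right-hand side, let $f=N(U)-N(U')$ and fix $\tau<\tau'<\min(1,2\sigma')$. Lemma \ref{lemN} gives $|f|_R\lesssim\kappa R^{-\tau'}$. Since $\tau'<1$, \eqref{qest} then gives $|q(\theta_Rf)|_R\lesssim\kappa R^{-\tau'}$. By Propositions \ref{propS}(i) and \ref{propT}(i),
\[
|Sf|_{R,s}\lesssim\kappa R^{-\tau'},\qquad|\TT(U)-\TT(U')|_{R,s'}\lesssim_{s'}\kappa R^{-\tau'}\log(2R).
\]
We conclude with \eqref{Piest} and $\TT(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Choose $\e_0$ so that, on the closed ball of radius $2\e_0$ in $X^2_\sigma$, we have $|h|\le\frac14$ and $\RR$ is $\frac12$-Lipschitz. We will decrease $\e_0$ twice more, in a way that depends only on $\sigma$. Since $\RR(0)=0$, the map $U\mapsto\cU-\RR(U)$ is a contraction of this ball. Its fixed point satisfies $\|U\|_{X^2_\sigma}\le2\|\cU\|_{X^2_\sigma}$, and Lemma \ref{lemR} gives the quadratic bound.

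The map $\Id+\RR$ is bi-Lipschitz on the ball. The image of $\Psi$ consists of the $U$ such that
\[
\Phi(U)=0,\qquad\|U\|_{X^2_\sigma}<2\e_0,\qquad\|U+\RR(U)\|_{X^2_\sigma}<\e_0 .
\]
This set is relatively open, and it contains the solutions of norm less than $\e_0/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
If $U\in X^s_\tau$, then $\cU\in X^s_\tau$ by Lemma \ref{lemR}. Conversely, let $\cU\in X^s_\tau$. We first prove that $U\in X^s_\sigma$ when $s\ge3$, using the parameter trick of \cite{Angenent}.

By Lemma \ref{lemR}, the pair $V_0=\cU+\Pi\TT(U)$ belongs to $X^s_\sigma$. For every similarity $\Theta$, the pair $V=\Theta U$ solves
\[
V+\Theta S\Theta^{-1}N(V)-\Theta V_0=0 .
\]
Expanding $(e+h)^{-1}$ in a Neumann series shows that $N:X^2_\sigma\to Y^2_\sigma$ is smooth near $0$. By Proposition \ref{propS}(ii), for small $\e_0$ the left-hand side is a $C^{s-2}$ function of $(\Theta,V)$ near $(\Id,U)$, with values in $X^2_\sigma$. Its differential in $V$ at that point is $\Id+SN'(U)$, which is invertible for small $\e_0$. By the implicit function theorem, the continuous solution $\Theta\mapsto\Theta U$ is of class $C^{s-2}$. Thus $U\in X^s_\sigma$.

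If $U\in X^s_{\sigma'}$, then \eqref{eq} and Lemma \ref{lemR} give $U\in X^s_{\min(\tau,3\sigma'/2)}$. Finitely many steps lead to $U\in X^s_\tau$.
\end{proof}

From now on $U=\Psi(\cU)$, and we write
\[
\QQ_R(U)=(\bp_R,\bj_R),\qquad\bp_R=(E_R,P_R),\qquad\fq_R=|\QQ_R(U)|_R .
\]
For $U\in X^s_\sigma$, equation \eqref{eq} and the estimates used in Lemma \ref{lemR} give
\begin{equation}\label{basic}
|U-\cU|_R\lesssim\log(2R)\,\fq_R^*+\big(|U|_R^*\big)^2 .
\end{equation}
The constant is absolute when $s=2$, and otherwise depends on a bound for $\|U\|_{X^s_\sigma}$.

\subsection{The energy-momentum}

Suppose that $U\in X^2_{3/4}$. Then $\|N(U)\|_{L^1(A_R)}=O(R^{-1/2})$. Since $\QQ_R(U)=-q(\theta_RN(U))$, the vector $\bp_R$ converges to the ADM energy-momentum $\bp=(E,P)$, and
\begin{equation}\label{ADM}
(16\pi E,8\pi P)=-\int N(U),\qquad|\bp_R-\bp|+R^{-1}|\bj_R|=O(R^{-1/2}).
\end{equation}

\begin{proposition}\label{propPMT}
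Let $U=\Psi(\cU)\in X^2_{3/4}$. Then $E\ge|P|$, and:
\begin{itemize}
\item[(i)] if $E=|P|$ and $\cU\in X^2_\beta$ for some $\beta>1$, then $E=0$;
\item[(ii)] if $E=0$, then $|\bj_R|\lesssim R^2|U|_{R,2}^2$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: Witten's identity.} We follow \cite{Witten,PT}, and express the energy-momentum as a volume integral in the spirit of \cite{RT,Bartnik2}. Let $e_a=(g^{-1/2})_a^i\dr_i$, and let $\varsigma_a$ be the Pauli matrices. In this orthonormal frame, spinors are $\mathbb C^2$-valued functions. With $\nabla^g$ the spin connection, set
\[
\mathcal D_j=\nabla^g_j+\tfrac12k(\dr_j,e_a)\varsigma_a=\dr_j+\Gamma_j,\qquad\mathcal P=\varsigma_a\mathcal D_{e_a}.
\]
The matrices $\Gamma_j$ are traceless. They are linear in $(\nabla h,\pi)$, with coefficients smooth in $h$. Hence $\Gamma\in L^2\cap H^1_{\rm loc}$ and $\|\Gamma\|_{L^3}\lesssim\sum_R|U|_{R,2}\lesssim\e_0$.

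Let $\psi_0\in\mathbb C^2$ be a unit vector and $\omega_a=\langle\psi_0,\varsigma_a\psi_0\rangle$. Every unit vector $\omega\in\R^3$ arises in this way. We claim that for $\psi=\psi_0+\phi$ with $\phi\in\dot H^1$,
\begin{equation}\label{witten}
\int\big(|\mathcal D\psi|_g^2-|\mathcal P\psi|^2\big)\,d\mu_g=4\pi(E+P\cdot\omega).
\end{equation}
Since $\dot H^1\subset L^6$, it suffices to consider $\phi\in C_c^\infty$. Let $U_n\in C_c^\infty$ converge to $U$ in $X^2_{3/4}$. For the data $U_n$, the Lichnerowicz formula and an integration by parts without boundary terms give
\[
\int\big(|\mathcal D\psi|_{g_n}^2-|\mathcal P\psi|^2\big)\,d\mu_{g_n}=-\int\Phi(U_n)\cdot\xi_n\,dx,\qquad
\xi_n=\sqrt{\det g_n}\,\Big(\tfrac14|\psi|^2,\ \tfrac12\langle\psi,\varsigma_a\psi\rangle e_a\Big).
\]
The left-hand side converges to that of \eqref{witten}. Let $\xi_0=(\frac14,\frac12\omega)$. The sequence $\jx^{-3/4}(\xi_n-\xi_0)$ is bounded in $L^2$, while $\jx^{5/4}\Phi(U_n)\to0$ in $L^2$. We may therefore replace $\xi_n$ by $\xi_0$ in the limit. Finally $\int\Phi(U_n)\cdot\xi_0=\int N(U_n)\cdot\xi_0$, which tends to $-4\pi(E+P\cdot\omega)$ by \eqref{ADM}. This proves \eqref{witten}.

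The operator $\varsigma_a\dr_a:\dot H^1\to L^2$ is an isomorphism, and $\mathcal P$ differs from it by an operator of norm $O(\e_0)$. For small $\e_0$ we can thus solve $\mathcal P\phi=-\mathcal P\psi_0\in L^2$. Then \eqref{witten} gives $E+P\cdot\omega\ge0$, with equality only if $\mathcal D\psi=0$. In particular $E\ge|P|$.

\medskip
\emph{Step 2: the curvature.} Suppose that $\mathcal D\psi=0$. Both $\Gamma$ and $\psi$ are in $H^1_{\rm loc}$, so we may differentiate $\dr_j\psi=-\Gamma_j\psi$. We get, almost everywhere,
\begin{equation}\label{curv}
\mathcal F_l\psi=0,\qquad\text{where}\quad\mathcal F_l=\epsilon_{lij}(\dr_i\Gamma_j+\Gamma_i\Gamma_j).
\end{equation}
The part of $\mathcal F_l$ that is linear in $U$ is $\frac12(\mathsf B_{la}\pm\mathrm i\,\mathsf G_{la})\varsigma_a$, with a fixed sign that plays no role. Here $\mathsf G$ is the linearized Einstein tensor of $h$, and
\[
\mathsf B_{la}=\epsilon_{lij}\dr_i\big(\pi_{ja}-\tfrac12(\tr\pi)\delta_{ja}\big).
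\]
The remainder has the form \eqref{structure} with smooth coefficients. Rescaled like a source, it has $L^2$ norm $O(|U|_{R,2}^2)$ on $R^{-1}A_R$.

\medskip
\emph{Step 3: proof of (i).} Suppose that $E=|P|>0$. By \eqref{ADM}, $E_R\to E$ and $E_R-|P_R|=O(R^{-1/2})$. Proposition \ref{propT}(iii) shows that $\TT(U)$ has compact support, and hence so does $\Pi\TT(U)$. From \eqref{eq} and \eqref{Sest} we deduce
\[
|U-\cU-\Lambda_{\QQ_R(U)}|_{R,2}=O(R^{-3/2}).
\]
Since $\beta>1$, it follows from \eqref{ADM} that $R\,U^{(R)}\to\Lambda_{(\bp,0)}$ in $H^2\times H^1$ on $\{1<r<2\}$.

Choose $\omega=-P/E$, so that $\mathcal D\psi=0$. On $\{1<r<2\}$, the matrix $R^3\mathcal F_l(R\,\cdot)$ converges in $L^2$ to the linearized curvature of $\Lambda_{(\bp,0)}$. Moreover $\psi(R\,\cdot)\to\psi_0$ in $L^2$, because $\phi\in L^6$. We pass to the limit in \eqref{curv}, pair with $\psi_0$ and take the imaginary part. This gives $\mathsf G_{la}\omega_a=0$ for the tensor $h=2Er^{-1}e$. For this tensor
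\[
\mathsf G=-E\,\nabla^2(r^{-1})=Er^{-3}(e-3\,n\otimes n),
\]
which is invertible. This is a contradiction.

\medskip
\emph{Step 4: proof of (ii).} If $E=0$, then $P=0$ and every $\psi_0$ yields a parallel spinor. Take two of them, corresponding to a basis of $\mathbb C^2$. Their determinant is constant because $\Gamma_j$ is traceless, and it is nonzero because both corrections $\phi$ lie in $L^6$. Hence \eqref{curv} gives $\mathcal F=0$. By Step 2,
\begin{equation}\label{GB}
\|\mathsf G\|_{L^1(A_R)}+\|\mathsf B\|_{L^1(A_R)}\lesssim R\,|U|_{R,2}^2 .
\end{equation}

We now express $\bj_R$ in terms of curvature by means of conformal Killing fields, a known device for which we refer to \cite{Herzlich}. For $b\in\R^3$ let $Y=2(b\cdot x)x-r^2b$, so that $\dr_lY_a=2(b\cdot x)\delta_{la}+2\epsilon_{lac}(b\times x)_c$. The tensor $\mathsf G$ is symmetric, and
\[
\dr_l\mathsf G_{la}=\dr_l\mathsf B_{la}=0,\qquad\tr\mathsf G=-\tfrac12(LU)_0,\qquad\tr\mathsf B=0,\qquad\epsilon_{lac}\mathsf B_{la}=(\dv\pi)_c .
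\]
Consequently
\[
\dr_l(\mathsf G_{la}Y_a)=-(b\cdot x)(LU)_0,\qquad\dr_l(\mathsf B_{la}Y_a)=2\,b\cdot(x\times\dv\pi).
\]
We integrate these identities against $\theta_R$. Since $|Y||\nabla\theta_R|\lesssim|b|R$, the bound \eqref{GB} gives (ii).
\end{proof}

The vanishing of $\mathcal F$ in Step 4 amounts to the Gauss--Codazzi equations for a hypersurface of Minkowski spacetime. This is the geometric meaning of the case $Q=0$ in Theorem \ref{main}.

\subsection{Convergence of the black hole parameters}

\begin{proposition}\label{propTail}
Let $s\ge2$ and $0<\alpha\le\frac14$. There is $\delta=\delta(s,\alpha)>0$ with the following property. Suppose that $\cU\in X^s_\beta$ for some $\beta>1$, that $U$ has ADM energy $E>0$, and that $\lambda\ge R_\alpha$ satisfies
\begin{equation}\label{hyp}
|U|_R\le\delta,\qquad\QQ_R(U)^{(R)}\in\Sigma'_\alpha,\qquad E_R\le2E\qquad\text{for all }R\ge\lambda .
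\end{equation}
Put $\mathcal A=E+\lambda\,\tl_\lambda(\cU)$. Then there is $Q=(\bp,\bj)\in\CC$, where $\bp$ is the ADM energy-momentum, such that $|\bj|\lesssim E\lambda+\mathcal A^2$ and
\begin{equation}\label{tail}
|U-K_Q-\cU|_R\lesssim\mathcal A\,R^{-1}\,\tl_R(\cU)
\end{equation}
for every $R\ge\lambda$ with $Q^{(R)}\in\Sigma_\alpha$. The implicit constants depend only on $s$ and $\alpha$.
\end{proposition}

\begin{proof}
All radii in this proof are at least $\lambda$. By Proposition \ref{propK}(ii), there is $Q_R$ with $Q_R^{(R)}\in\Sigma_\alpha$ and $\QQ_R(K_{Q_R})=\QQ_R(U)$. By \eqref{inverse} and Proposition \ref{propT}(ii),
\begin{equation}\label{Tform}
\TT(U)=\varphi_{2R}K_{Q_{2R}}+\varphi_{4R}K_{Q_{4R}}\qquad\text{on }A_R .
\end{equation}
We set $\widehat K_R=(1-\theta_{R/2})K_{Q_R}$ and $V_R=U-\widehat K_R$, so that $\QQ_R(V_R)=0$. We also set
\[
b_R=|U|_R,\qquad d_R=|V_R|_R,\qquad\Delta_R=|Q_{2R}-Q_R|_R .
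\]
Let $\rho$ lie between $R$ and a fixed multiple of $R$. By \eqref{Klip} and \eqref{hyp},
\begin{equation}\label{sizeK}
|K_{Q_R}|_\rho\lesssim|Q_R|_R\le2\fq_R\lesssim\min(b_R,E/R).
\end{equation}
On $\{r>R\}$ both $U$ and $K_{Q_R}$ solve the constraints, so $LV_R=N(K_{Q_R})-N(U)$ there. Lemma \ref{lemN} and \eqref{Klip} give
\begin{equation}\label{LV}
|LV_R|_\rho\lesssim(b_R+b_\rho)|V_R|_\rho\lesssim(b_R+b_\rho)\Big(d_\rho+\sum_{R\le\rho'<\rho}\Delta_{\rho'}\Big).
\end{equation}

\emph{Step 1: drift of the parameters.} We have
\[
\QQ_{2R}(K_{Q_{2R}}-K_{Q_R})=\QQ_{2R}(V_R)=q\big((\theta_{2R}-\theta_R)LV_R\big).
\]
By \eqref{Klip} and \eqref{LV}, $\Delta_R\lesssim(b_R+b_{2R})(d_R+d_{2R}+\Delta_R)$. For small $\delta$ the last term is absorbed. Using \eqref{LV} again,
\begin{equation}\label{drift}
\Delta_R+|LV_R|_R^*\lesssim b_R^*\,d_R^* .
\end{equation}

\emph{Step 2: the recursion.} From \eqref{inverse} we get
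\[
V_R-\cU=SLV_R+\Pi\big(\TT(U)-\widehat K_R\big).
\]
Since $q(\theta_RLV_R)=0$, \eqref{Sest} bounds the first term on $A_R$ by $|LV_R|_R^*$. By \eqref{Piest}, \eqref{Tform} and \eqref{Klip}, the second is bounded by $\Delta_R^*$. Hence
\begin{equation}\label{recursion}
|V_R-\cU|_R\lesssim b_R^*\,d_R^* ,
\end{equation}
and in particular $d_R\le|\cU|_R+C\delta\,d_R^*$.

The sequence $(d_R)$ is bounded, so $\bar d_R=\sum_{j\ge0}4^{-j}d_{2^jR}$ is finite. Summing the last inequality gives $\bar d_R\le\sum_j4^{-j}|\cU|_{2^jR}+C'\delta\,\bar d_R$. For small $\delta$ we obtain $d_R\le2\sum_j4^{-j}|\cU|_{2^jR}$, and therefore
\begin{equation}\label{dsum}
\sum_{\rho\ge R}\rho\,d_\rho\lesssim R\,\tl_R(\cU)\le\mathcal A .
\end{equation}
Together with \eqref{sizeK}, this gives $b_R\lesssim\mathcal A/R$.

\medskip
\emph{Step 3: the limit.} By \eqref{drift} and \eqref{dsum},
\begin{equation}\label{cauchy}
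\sum_{\rho\ge R}|Q_{2\rho}-Q_\rho|_R\le\sum_{\rho\ge R}\frac{\rho^2}{R^2}\Delta_\rho\lesssim\frac{\mathcal A}{R^2}\sum_{\rho\ge R}\rho\,d_\rho\lesssim\mathcal A\,R^{-1}\tl_R(\cU).
\end{equation}
Thus $Q_R$ converges to some $Q$, and \eqref{cauchy} bounds $|Q-Q_R|_R$. By \eqref{Kflux} and \eqref{sizeK}, the first four components of $Q$ form the ADM energy-momentum. Then $Q\in\CC$ by \eqref{hyp}. Taking $R=\lambda$ in \eqref{sizeK} and \eqref{cauchy} gives $|\bj|\lesssim E\lambda+\mathcal A^2$. Finally, \eqref{tail} follows from \eqref{recursion}, \eqref{dsum}, \eqref{cauchy} and \eqref{Klip}.
\end{proof}

The case of zero mass needs a separate argument.

\begin{lemma}\label{lemZero}
If $U=\Psi(\cU)\in X^s_\tau$ for some $\tau>1$, then as $R\to\infty$
\[
|U-\cU|_R=O\big(R^{-1}\tl_R(U)\big),\qquad\tl_R(U)=O\big(\tl_R(\cU)\big).
\]
\end{lemma}

\begin{proof}
Here the constants may depend on $U$. We have $|\bp_R|\lesssim R|U|_R\to0$, so $E=0$. Proposition \ref{propPMT}(ii) then gives $\bj_R\to0$. Hence $\QQ_R(U)=q((1-\theta_R)N(U))$, and
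\[
\fq_R\lesssim R^{-2}\sum_{\rho\ge R}\rho^2|U|_\rho^2\lesssim R^{-\tau}\,\tl_R(U).
\]
Since $\tau>1$, the first claim follows from \eqref{basic}. As $R\,\tl_R(U)$ is nonincreasing, this claim implies $\tl_R(U-\cU)\lesssim R^{-1}\tl_R(U)$, which gives the second.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

\begin{proof}[Proof of (iii)]
By (ii), $U\in X^s_\tau$ for every $\tau<1$. By Proposition \ref{propPMT}, either $E>|P|$ or $\bp=0$.
\begin{itemize}
\item If $E>|P|$, choose $\alpha\le\frac14$ with $|P|<(1-2\alpha)E$. By \eqref{ADM}, condition \eqref{hyp} holds for large $\lambda$, and Proposition \ref{propTail} gives \eqref{forward}.
\item If $\bp=0$, then \eqref{ADM} gives $\fq_R=O(R^{-3/2})$. By \eqref{basic}, $U\in X^s_\tau$ for $1<\tau<\min(\beta,\frac32)$. Lemma \ref{lemZero} gives \eqref{forward} with $Q=0$.
\end{itemize}
The remainder belongs to $X^s_{\beta+1}$ by \eqref{young}. If $Q$ and $Q'$ both satisfy \eqref{forward}, possibly for different values of $s$, then $|K_Q-K_{Q'}|_{R,2}=o(R^{-2})$. By \eqref{Klip} we get $|Q-Q'|_R=o(R^{-2})$, so that $Q=Q'$.
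\end{proof}

\begin{proof}[Proof of (iv)]
We have $U\in X^s_\sigma$, and hence $\cU\in X^s_\sigma$ by (ii). In view of \eqref{young}, it suffices to prove \eqref{backward}. If $Q=0$, this follows from Lemma \ref{lemZero}.

If $Q=(\bp,\bj)\in\CC$, put $V=U-K_Q$ and choose $\alpha\le\frac14$ with $|P|<(1-2\alpha)E$. By \eqref{Kflux} and $R|V|_R\to0$, we have $R\,\QQ_R(U)^{(R)}\to(\bp,0)$. For large $R$ it follows that $\QQ_R(U)^{(R)}\in\Sigma'_\alpha$, and also $Q^{(R)}\in\Sigma_\alpha$. We can thus define $Q_R$ as in the proof of Proposition \ref{propTail}, and \eqref{Tform} holds. By \eqref{Klip},
\[
|Q_R-Q|_R\le2\,|\QQ_R(V)|_R\lesssim|V|_R .
\]
Hence $|U-\TT(U)|_R\lesssim|V|_R^*$. Finally \eqref{inverse} and \eqref{Piest} give $|\cU|_R\lesssim|V|_R^*\lesssim\tl_R(V)$.
\end{proof}

\subsection{Proof of Theorem \ref{mainTT}}

Here $s=2$ unless otherwise indicated. Let $Z=U-\cU$ and $\nu=\|\cU\|_{X^2_{1/2}}$. Fix a unit vector $\omega$ and put $\mu=\mu_\omega(\cU)$. By Hardy's inequality, $\|\cU\|_{X^1_{1/2}}$ is comparable to $\eta$. Lemmas \ref{lemU} and \ref{lemR} give
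\begin{equation}\label{munu}
\eta^2\lesssim\mu\nu,\qquad\nu^2\lesssim\mu\e,\qquad\|Z\|_{X^2_{3/4}}\lesssim\nu^2\lesssim\mu\e\lesssim\eta .
\end{equation}
In particular $\mu>0$.

\paragraph{The mass and the boost.} Let $N^{(2)}$ be the quadratic part of $N$. Integrating its expression (see \cite[Section 2.3]{FST}) by parts gives
\begin{align*}
-\int N^{(2)}_0(U)&=\int\tfrac14|\nabla h|^2+|\pi|^2-\tfrac12|\dv h|^2+\tfrac14|\nabla\tr h|^2-\tfrac12(\tr\pi)^2,\\
-2\int N^{(2)}_i(U)&=\int\pi^{jk}\dr_ih_{jk}+(\tr h)(\dv\pi)_i .
\end{align*}
Since $\cU$ is TT, the terms containing traces or divergences are quadratic in $Z$. After an integration by parts in the last one, they are $O(\|Z\|_{X^1_{1/2}}^2)=O(\mu^2\e^2)$. By \eqref{structure}, another integration by parts and \eqref{munu},
\[
\Big|\int(N-N^{(2)})(U)\Big|\lesssim\|h\|_{L^\infty}\|U\|_{X^1_{1/2}}^2\lesssim\nu\eta^2\lesssim\mu\nu^2\lesssim\mu^2\e .
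\]
Moreover $|\mu_\omega(U)-\mu|\le\mu_\omega(Z)\lesssim\mu\e$. Therefore \eqref{ADM} gives
\[
16\pi(E+P\cdot\omega)=\mu_\omega(U)^2+O(\mu^2\e)=(1+O(\e))\,\mu_\omega(\cU)^2,
\]
uniformly in $\omega$. Taking the maximum and the minimum over $\omega$, we obtain
\[
16\pi(E\pm|P|)=(1+O(\e))(1\pm J)\,\eta^2 .
\]
For small $\e_1$ this shows that $Q\in\CC$. It also gives the formulas for $m=(E^2-|P|^2)^{1/2}$ and $|v|=|P|/E$. Finally, \eqref{munu} implies $\eta^2\lesssim\mu^{3/2}\e^{1/2}$. For the minimizing $\omega$ this reads $1-J\gtrsim(\eta/\e)^{2/3}$. Part (i) is proved.

\paragraph{The radius of the Kerr region.} From here on, constants may depend on $\alpha$ and $\beta$. By (i), $E$ is comparable to $\eta^2$, and $|P|\le(1-\frac\alpha2)E$. Put $\ell=(D/\eta)^{2/(2\beta-1)}\gtrsim1$ and
\[
\fe(U)=\jx^{-2}|h|^2+|\nabla h|^2+|\pi|^2,
\]
so that $\int\jx^{2\tau-1}\fe(U)$ is comparable to $\|U\|_{X^1_\tau}^2$. H\"older's inequality between the weights $1$ and $\jx^{2\beta-1}$ gives $\int\jx\fe(\cU)\lesssim\eta^2\ell$, and \eqref{munu} gives $\int\jx^{1/2}\fe(Z)\lesssim\eta^2$.

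Let $\xi$ be smooth and constant near infinity. Integrating by parts in \eqref{structure}, we find
\[
\Big|\int\xi\,N(U)\Big|\lesssim\int\big(|\xi|+\jx|\nabla\xi|\big)\,\fe(U).
\]
With $\xi=1-\theta_R$ and $\xi=x^i\theta_R$, this yields
\begin{equation}\label{running}
|\bp_R-\bp|+R^{-1}|\bj_R|\lesssim\int\min\Big(1,\frac\jx R\Big)\fe(U)\lesssim\eta^2\min\Big(1,\ \frac\ell R+R^{-1/2}\Big).
\end{equation}
We also have $|U|_R\lesssim R^{-1/2}$. Hence Proposition \ref{propTail} applies, with $\alpha/8$ in place of $\alpha$, from some radius $\lambda_0$ comparable to $\ell$. Since
\[
\lambda_0\,\tl_{\lambda_0}(\cU)\lesssim D\ell^{1-\beta}=\eta\,\ell^{1/2},
\]
we have $\mathcal A\lesssim\eta\,\ell^{1/2}$ and $|\bj|\lesssim\eta^2\ell$. By \eqref{Qp}, $|y|+|a|\lesssim\ell$. We can therefore choose $\lambda\ge\lambda_0$, comparable to $\ell$, such that $\lambda>|y|+|a|$ and $Q^{(\lambda)}\in\Sigma_{\alpha/8}$.

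\paragraph{The correction.} Let $W=Z-(1-\theta_\lambda)K_Q$. On the outer shells, \eqref{tail} and \eqref{young} give
\[
\Big(\sum_{R\ge2\lambda}R^{2\beta}|W|_R^2\Big)^{1/2}\lesssim\mathcal A\,\lambda^{-1}D\lesssim\eta D .
\]
On the inner shells we use \eqref{basic}. We have $\fq_R\lesssim\eta^2/R$ by \eqref{running}, and $|Z|_R\lesssim\eta R^{-3/4}$ by \eqref{munu}. By interpolation, $|\cU|_{R,2}^2\lesssim|\cU|_{R,1}|\cU|_{R,3}\lesssim\eta|\cU|_{R,3}$. Hence
\[
|Z|_R\lesssim\eta^2R^{-1/2}+\eta\,|\cU|_{R,3}^* .
\]
The truncated Kerr term vanishes on $B_\lambda$, and $|K_Q|_\lambda\lesssim\eta^2/\lambda$ by \eqref{Klip}. It follows that
\[
\Big(\sum_{R\le\lambda}R^{2\beta}|W|_R^2\Big)^{1/2}\lesssim\eta^2\lambda^{\beta-1/2}+\eta D\lesssim\eta D .
\]
This completes the proof of Theorem \ref{mainTT}. \qed

\appendix

\section{Appendix to Section \ref{sec:prelim}}\label{app:A}

\subsection{Proof of Proposition \ref{propS}}\label{app:S}

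We rely on the following facts from \cite[Section 3]{CM}. Let $b$ be a smooth function of integral $1$, compactly supported in a ball. The associated Bogovskii operator $\BB_b$ is a pseudodifferential operator of order $-1$. For compactly supported $u$, it satisfies $\dv\BB_bu=u-b\int u$, and $\BB_bu$ is supported in the convex hull of the ball and of the support of $u$.

Operators with the properties obtained in the next two paragraphs are known, see \cite{MOT,N1}. We include their construction in order to keep track of the supports.

\paragraph{The divergence on a shell.} Choose finitely many functions $\zeta_0,\zeta_1,\dots\in C_c^\infty$ whose sum is $1$ near $\overline B_4$. We require that $\zeta_0$ be supported in $B_{1/4}$, and that $\zeta_j$, for $j\ge1$, be supported in $\{x\cdot n_j\ge r/2\}$ for some unit vector $n_j$. For $j\ge1$, let $b_j$ be a function as above, supported in a ball contained in $B_1\cap\{x\cdot n_j>\frac12\}$, and let $b_0=b_1$. The shell $\{\frac12<r<1\}$ is connected, so there are smooth vector fields $v_j$, compactly supported in it, with $\dv v_j=b_j-b_0$. Put
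\[
\BB u=\sum_j\Big(\BB_{b_j}(\zeta_ju)+v_j\int\zeta_ju\Big).
\]
This operator has order $-1$ and a compactly supported kernel. If $u$ is supported in $\overline B_t$ with $1\le t\le4$, then so is $\BB u$, and $\dv\BB u=u-b_0\int u$. If moreover $u$ vanishes on $B_{t'}$ with $\frac14\le t'\le1$, then $\BB u$ vanishes on $B_{t'/2}$, because the half-spaces $\{x\cdot n_j\ge t'/2\}$ are convex.

\paragraph{Sources without charge.} For a source $f$, define
\begin{gather*}
F_{ij}=\big(\BB(\BB f_0)_i\big)_j,\qquad G_{ij}=(\BB f_i)_j,\qquad w_{ijk}=\tfrac12\big(\BB(G_{ij}-G_{ji})\big)_k,\\
h_{ij}=\tfrac12(F_{ij}+F_{ji})-\tfrac12(\tr F)\delta_{ij},\qquad\pi_{ij}=\tfrac12(G_{ij}+G_{ji})+\dr_k(w_{ikj}+w_{jki}),
\end{gather*}
and put $\mathcal Sf=(h,\pi)$. Suppose that $f$ is supported in $\overline B_4$ and that $q(f)=0$. Then every function to which $\BB$ is applied has integral zero, since $\int(\BB f_0)_i=-\int x^if_0$ and $\int G_{ij}=-\int x^jf_i$. Using the antisymmetry of $w$ in its first two indices, we find
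\[
\dv\dv h-\Delta\tr h=\dr_i\dr_jF_{ij}=f_0,\qquad\dr_j\pi_{ij}=\dr_jG_{ij}=f_i .
\]
Thus $L\mathcal Sf=f$. The operator $\mathcal S$ has order $-2$ in its first component and $-1$ in its second.

\paragraph{Definition of $S$.} Let $\widehat\Lambda_Q=(1-\theta_{1/2})\Lambda_Q$. The source $L\widehat\Lambda_Q$ is supported in $\{\frac12<r<1\}$ and has charge $Q$. For $f$ supported in $\overline B_4$, set
\[
S_1f=\widehat\Lambda_{q(f)}+\mathcal S\big(f-L\widehat\Lambda_{q(f)}\big).
\]
Then $LS_1f=f$. If $f$ is supported in $\overline B_t$ with $1\le t\le4$, then $S_1f=\Lambda_{q(f)}$ for $r>t$. If $f$ vanishes on $B_1$, then $S_1f$ vanishes on $B_{1/8}$.

Define $S_\rho$ by $(S_\rho f)^{(\rho)}=S_1(f^{(\rho)})$. With $\chi_1=\theta_2$ and $\chi_\rho=\theta_{2\rho}-\theta_\rho$ for $\rho\ge2$, we set
\[
Sf=\sum_{\rho\in\D}S_\rho(\chi_\rho f).
\]
Only the terms with $\rho<16R$ contribute on $B_{2R}$. Hence the sum is locally finite, $LS=\Id$, and $|Sf|_1\lesssim|f|_1^*$.

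\paragraph{Proof of \eqref{Sest}.} If $f$ is supported in $\overline B_R$, only indices $\rho\le R$ occur. Each term then equals $\Lambda_{q(\chi_\rho f)}$ for $r>R$, so the left-hand side of \eqref{Sest} vanishes.

For general $f$, a Sobolev extension at scale $R$ gives a source $f'$ that equals $f$ for $r>R$, vanishes on $B_{R/2}$, and satisfies $|f'|_{R/2}\lesssim|f|_R$. By the previous case we may replace $f$ by $f'$. Now only the terms with $R/8<\rho<16R$ contribute on $A_R$. Each of them is $O(|f|_R^*)$, and so is $|q(\theta_Rf')|_R$. This proves (i).

\paragraph{Proof of (ii).} After rescaling by $\rho$, the operator $S_\rho\chi_\rho$ becomes one of two fixed operators. Each is the sum of a pseudodifferential operator of orders $(-2,-1)$ with compactly supported kernel and of finitely many terms $f\mapsto(\int f\cdot\xi)V$. Here $\xi\in C_c^\infty$, and $V$ is smooth with $|V|_{R,s}\lesssim_sR^{-1}$ for all $s$.

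Commuting with a generator of the similarity group preserves this form and does not enlarge the support of the kernel. Under the rescaling, the generators are either unchanged or multiplied by $\rho^{-1}$. So if $\mathcal O_\rho$ is $S_\rho\chi_\rho$ or one of its iterated commutators, then, uniformly in $\rho$,
\[
|\mathcal O_\rho f|_R\lesssim\frac\rho R\big(|f|_\rho+|f|_{2\rho}\big)\ \text{ if }\rho<16R,\qquad|\mathcal O_\rho f|_R=0\ \text{ otherwise.}
\]
For $\tau<1$, Young's inequality shows that $\sum_\rho\mathcal O_\rho$ is bounded from $Y^2_\tau$ to $X^2_\tau$. Thus $S$ and all its iterated commutators with the generators are bounded, which gives (ii). \qed

\subsection{Proofs of Propositions \ref{propK} and \ref{propT}}\label{app:Kerr}

\paragraph{Projective coordinates.} On $\{E>0\}$ we use the coordinates $(E,z)$, with $z=(P,\bj)/E\in\R^9$. If $b$ is smooth and $(E,z)$ stays in a compact subset of its domain, the chain rule gives
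\begin{equation}\label{proj}
\big|\nabla_Q\big(E^jb(E,z)\big)\big|\lesssim E^{j-1},\qquad j=1,2 .
\end{equation}
By \eqref{Qp}, $(y,a,v)$ is a smooth function of $z$, and $m=E/\gamma$. Let $\mathcal W$ be the open set of those $z$ for which $|v|<1$ and $|y|+|a|<\frac18$. It contains $B_1\times\{0\}$.

On $\{t=0\}$, the boost does not decrease the spatial distance to the origin. So for $(E,z)$ in a neighborhood of $\{0\}\times\mathcal W$, negative values of $E$ included, the Kerr data define a pair $K[E,z]$ on $\{r\ge\frac14\}$. This pair is smooth in $(x,E,z)$, satisfies $|h|\le\frac12$, and vanishes for $E=0$. By Taylor's formula and \eqref{Qp},
\begin{equation}\label{taylor}
K[E,z]=E\,\kappa(E,z),\qquad\QQ_1(K[E,z])=E\,(1,z)+E^2\big(b_0(E,z),b'(E,z)\big),
\end{equation}
with smooth $\kappa$, $b_0$ and $b'$. The projective coordinates of this local charge are
\[
\Xi(E,z)=\Big(E(1+Eb_0),\ \frac{z+Eb'}{1+Eb_0}\Big).
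\]
The map $\Xi$ is the identity on $\{0\}\times\mathcal W$, and its differential is invertible there. By the inverse function theorem along a submanifold, it is a diffeomorphism $\mathcal U\to\mathcal V$ between two open neighborhoods of $\{0\}\times\mathcal W$ in $\R\times\mathcal W$. We may assume that $1+Eb_0>0$ on $\mathcal U$, so that $\Xi$ preserves the sign of $E$.

\begin{proof}[Proof of Proposition \ref{propK}]
By scaling we may take $R=1$. Choose $c_\alpha$ so that $\mathcal U$ contains the compact set
\[
\mathcal K_\alpha=[0,c_\alpha]\times\big\{z=(z',z'')\in\R^3\times\R^6:\ |z'|\le1-\alpha,\ |z''|\le c_\alpha\big\}.
\]
Since $\Sigma_\alpha$ is convex, \eqref{proj} and \eqref{taylor} give \eqref{Kflux} and the first inequality in \eqref{Klip}. After decreasing $c_\alpha$, they also show that $Q\mapsto\QQ_1(K_Q)-Q$ is $\frac12$-Lipschitz on $\Sigma_\alpha$. This gives the second inequality. Zero charges are obtained as limits.

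For (ii), note that $\Xi^{-1}$ is continuous, preserves the sign of $E$, and is the identity on the compact set $\{E=0,\ |z'|\le1-2\alpha,\ z''=0\}$. It therefore maps $\Sigma(2\alpha,c'_\alpha)$ into $\Sigma_\alpha$ when $c'_\alpha$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propT}]
Choose $\zeta_n\in C_c^\infty(\mathcal V)$, $n\ge0$, with $\zeta_0=0$ and such that, on each compact subset of $\mathcal V$, $\zeta_n=1$ for all large $n$. Define
\[
k_n(Q)=\zeta_n(E,z)\,\varphi_1\,K[\Xi^{-1}(E,z)]
\]
if $E>0$ and $(E,z)\in\mathcal V$, and $k_n(Q)=0$ otherwise. For $E>0$, this is $E$ times a smooth compactly supported function of $(E,z)$. By \eqref{proj}, $k_n$ is globally Lipschitz on $\R^{10}$ with values in any $C^k$.

Let $M_n\ge1$ bound the Lipschitz constant of $k_n$ with values in $C^n$, and take it so large that $|z'|\le1-1/M_n$ on the support of $\zeta_n$. We may take $M_0=1$. Let $n(R)$ be the largest integer $n\le R$ with $M_n\le\log_2(2R)$. Then $n(R)\to\infty$ as $R\to\infty$. We define
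\[
T_R(Q)^{(R)}=k_{n(R)}\big(Q^{(R)}\big).
\]
Property (i) holds because, for each $k$, we have $n(R)\ge k$ for all but finitely many $R$. Property (ii) holds as soon as $\zeta_{n(R)}=1$ on the compact set $\Xi(\mathcal K_\alpha)$. Property (iii) follows from the choice of $M_n$.
\end{proof}

\section{Appendix to Section \ref{sec:main}}\label{app:B}

\begin{proof}[Proof of Lemma \ref{lemU}]
We may assume that $\omega=\dr_3$ and that $U$ is smooth and compactly supported. Write $\mu=\mu_\omega(U)$. The norm of $X^k_{1/2}$ is equivalent to
\[
\sum_{j\le k}\|\jx^{j-1}\nabla^jh\|_{L^2}+\sum_{j\le k-1}\|\jx^j\nabla^j\pi\|_{L^2}.
\]
Let $I$ be a multi-index of length $j$, with $1\le j\le k$, and let $w=x^1\jx^{2j-2}$. Since $\dr_1w\ge\jx^{2j-2}$,
\begin{align*}
\int\jx^{2j-2}|\dr^Ih|^2&\le-2\int w\,\dr^Ih\cdot\dr^I\dr_1h\\
&\le2\,\|\dr^I(w\,\dr^Ih)\|_{L^2}\|\dr_1h\|_{L^2}\lesssim\mu\,\|U\|_{X^{2j}_{1/2}} .
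\end{align*}
The term of order zero in $h$ is controlled by Hardy's inequality. Next, let $\varpi=\pi+\frac12\dr_3h$. For $I$ of length $j\le k-1$,
\[
\int\jx^{2j}|\dr^I\varpi|^2\le\|\dr^I(\jx^{2j}\dr^I\varpi)\|_{L^2}\|\varpi\|_{L^2}\lesssim\mu\,\|U\|_{X^{2j+1}_{1/2}} .
\]
Since $\pi=\varpi-\frac12\dr_3h$, the lemma follows.
\end{proof}

\end{document}
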